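\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sub}{\operatorname{sub}}
\renewcommand{\emph}{\textbf}

\title{Recombination in Hamiltonian Graphs:\\ Optimal Slack and Logarithmic Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electoral maps are commonly sampled by random walks on partitions of a graph. A \emph{$(k,s)$-BCP} of an $n$-vertex graph is a partition into $k$ nonempty connected parts whose sizes differ from $n/k$ by at most $s$, and a \emph{recombination} redraws two of the parts. Akitaya, Korman, Korten, Souvaine, and T\'oth proved that $O(kn)$ recombinations connect any two $(k,s)$-BCPs of a Hamiltonian graph if $s\ge n/k$. They gave negative instances with $s$ just below $n/(3k)$, and conjectured that slack $n/k$ suffices for all biconnected graphs.

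We prove the following.
(1) For fixed $k$ and all $s\ge n/k-1$, any two $(k,s)$-BCPs of a Hamiltonian graph are connected by $O(\log n)$ recombinations.
(2) The slack is exactly optimal: if $k\ge12$ divides $n$, there is a Hamiltonian negative instance for every $s<n/k-1$.
(3) The number of moves is optimal up to a constant factor for every fixed $k\ge5$, even for planar graphs.
(4) The conjecture is false for every $k\ge7$, and no constant vertex connectivity can replace Hamiltonicity.
\end{abstract}

\section{Introduction}

A districting plan can be modeled as a partition of a graph of precincts into connected parts of similar size. To judge whether a plan is an outlier, one compares it with plans produced by a random walk. A widely used step for such walks is the recombination move of DeFord, Duchin, and Solomon~\cite{DDS}, which merges two districts and divides their union anew. Two questions precede any analysis of the walk: can it reach every plan, and how many steps does that take?

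Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{AKKST} studied these questions in terms of the slack $s$ allowed in the district sizes. They showed that reachability is PSPACE-complete in general, and that $6(k-1)$ moves suffice when the slack is unbounded. For Hamiltonian graphs they proved that $O(kn)$ moves suffice if $s\ge n/k$, and they constructed disconnected instances with $n=k(3s+2)$. They conjectured that $s\ge n/k$ guarantees reachability in every biconnected graph.

Later work has concentrated on lattices and very small slack. Cannon~\cite{Cannon} proved reachability for three simply connected districts in triangular regions of the triangular lattice with slack one. Tucker-Foltz~\cite{TF} and Emre, Jerison, and Veomett~\cite{EJV} constructed partitions that admit no move at slack zero; see~\cite{EJV} for further results. In a continuous model with polygonal districts of fixed areas and total complexity $n$, Akitaya, Gonczi, Souvaine, T\'oth, and Weighill~\cite{AGSTW} showed that $(\log n)^{O(\log k)}$ moves suffice, and that the worst case for $k=3$ is $\Theta(\log n)$. To our knowledge, the bounds of~\cite{AKKST} for Hamiltonian graphs have not been improved, and the conjecture has remained open.

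\paragraph{Definitions.}
We use the notation of~\cite{AKKST}. Let $G$ have $n$ vertices. A \emph{$(k,s)$-BCP} is a partition of $V(G)$ into $k$ nonempty sets, called \emph{districts}, such that every district $D$ induces a connected subgraph and satisfies $\bigl||D|-n/k\bigr|\le s$. Two $(k,s)$-BCPs differ by a \emph{recombination}, or \emph{move}, if they have exactly $k-2$ districts in common. The \emph{configuration space} $\R_s(G,k)$ is the graph on the $(k,s)$-BCPs whose edges are the moves. It is complete for $k\le2$, so we assume $k\ge3$.

\paragraph{Our Results.}
Let $G$ be Hamiltonian and $s\ge n/k-1$. In Section~\ref{sec:conn} we sharpen the argument of~\cite{AKKST} to show that $\R_s(G,k)$ is connected. Our main result, proved in Section~\ref{sec:log}, is that its diameter is at most $c_k\log n$, where $c_k$ depends only on $k$ (Theorem~\ref{thm:log}). The constant $c_k$ is very large, so this improves on $O(kn)$ when $k$ is fixed or grows slowly.

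Section~\ref{sec:disc} shows that the hypotheses are needed. For $k\ge12$ dividing $n$, the space $\R_s(G,k)$ is connected for all Hamiltonian $G$ if and only if $s\ge n/k-1$ (Theorems~\ref{thm:conn} and~\ref{thm:ham}). For $k\ge7$ it can be disconnected for a biconnected planar graph, both at $s=n/k$ and when districts may contain almost a third of the vertices (Theorem~\ref{thm:bicon}). In Section~\ref{sec:lower} we prove a matching $\Omega(\log n)$ bound on the diameter for $k\ge5$ (Theorem~\ref{thm:lower}).

\section{Recombination with Slack $n/k-1$}\label{sec:conn}

In this section and the next, $G$ has a Hamilton cycle $C$ and $s\ge n/k-1$. Put $U=\min\{n,\lfloor n/k+s\rfloor\}$. The only size constraint on a district $D$ is then $|D|\le U$, and
\begin{equation}\label{eq:avg}
n<k(U+2)/2 .
\end{equation}
Orient $C$, and write $v^+$ and $v^-$ for the successor and predecessor of $v$. Edges outside $C$ are \emph{chords}. An \emph{arc} is a set of consecutive vertices of $C$, and a \emph{fragment} is a maximal arc within a district. A \emph{seam} is an edge of $C$ between two districts. There are as many seams as fragments, so there are exactly $k$ seams if and only if all districts are arcs.

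We equip districts with spanning trees. The \emph{branches} of a district at a vertex $v$ are the components of its tree minus $v$. Every district $D$ has a \emph{center}, a vertex whose branches have size at most $|D|/2$. A spanning tree of $D$ is \emph{natural} if it contains all edges of $C$ inside $D$. If $D$ has $f$ fragments, such a tree has $f-1$ chords.

The next lemma uses the moves of~\cite[Section~3]{AKKST}, with a sharper count.

\begin{lemma}\label{lem:slow}
If there are more than $k$ seams, then at most $k$ moves reduce their number.
\end{lemma}
\begin{proof}
Use natural trees. Suppose first that a seam joins districts $A$ and $B$ with $|A|+|B|\le U+1$. If one of their trees has a chord, join the trees by the seam and delete the chord. Both resulting trees have at most $U$ vertices, a seam disappears, and none is created. Otherwise $A\cup B$ is an arc, and we recombine it so that its last vertex is a singleton. The singleton then trades places with each following arc until it precedes a district that is not an arc, and the previous case applies.

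Now suppose that any two districts joined by a seam have total size at least $U+2$. For each district $A$ with $|A|\le(U+1)/2$, choose a seam $aa^+$ with $a\in A$. The district $B$ of $a^+$ has size greater than $(U+1)/2$. If the fragment of $a^+$ does not contain the chosen center of $B$, then deleting a chord cuts off a subtree of size at most $\lfloor U/2\rfloor$ containing $a^+$. Transferring it to $A$ is a valid move that removes a seam and creates none.

If this never happens, each $a^+$ is the first vertex of the fragment containing a center, so the map $A\mapsto B$ is injective. Each pair $A,B$ has total size at least $U+2$, and each unpaired district has size at least $(U+2)/2$. This contradicts~\eqref{eq:avg}.
\end{proof}

\begin{lemma}\label{lem:arcs}
Any two partitions into arcs are $O(k^2)$ moves apart.
\end{lemma}
\begin{proof}
Fix an edge $e$ of $C$. We first make $e$ a seam. By~\eqref{eq:avg}, two consecutive arcs have total size at most $U+1$, so one move creates a singleton. Unless $e$ is a seam, advance the singleton until it precedes the district containing $e$, and divide their union at $e$.

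The districts now lie in order along the path $C-e$. Recombine consecutive pairs from the last to the first, each time making the earlier district as large as possible. The first district then has size $\min\{U,n-k+1\}$. Repeating this on the remaining districts leads to a partition that does not depend on the initial one.
\end{proof}

The two lemmas give the following.

\begin{theorem}\label{thm:conn}
If $G$ is Hamiltonian and $s\ge n/k-1$, then $\R_s(G,k)$ is connected. Two partitions with at most $k+N$ seams each are $O(kN+k^2)$ moves apart. In particular, the diameter is $O(kn)$.
\end{theorem}

\section{Recombination with Logarithmically Many Moves}\label{sec:log}

In this section $k$ is fixed, implied constants depend on $k$, and $n$ is sufficiently large. We show how to remove a constant fraction of the seams in $O(1)$ moves. The algorithm of~\cite{AGSTW} for three polygons follows a similar plan, with corridors in place of seams. Our difficulty is that the districts with many seams may be nearly full, and spare capacity has to be brought to them.

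\paragraph{Preliminaries.}
We may assume $n\le kU$, as otherwise there are no partitions. Set
\[
M=(8k)^{k+1},\qquad \lambda=\frac{U}{400k^2M^{k+1}},\qquad \Delta=4k\lambda,\qquad \mu=\frac\lambda2,\qquad \delta=\frac{\mu^2}{k^3U}.
\]
The last four quantities are constant fractions of $U$, and they satisfy $k\delta\le\lambda$ and $\mu+\delta+1\le\lambda$. The \emph{room} of a district $D$ is $U-|D|$, and its \emph{level} is $\lfloor|D|/\delta\rfloor$. A district is \emph{crowded} if its room is less than $\lambda$. Spanning trees need not be natural unless we say so.

\subsection{Expansions and Tokens}

An \emph{expansion} of a district $S$ is a sequence of moves, of any length, each of which transfers vertices from another district to $S$. A \emph{step} is a single move or an expansion.

\begin{lemma}\label{lem:expand}
The result of an expansion can be reached in $O(\log n)$ moves, and in $O(1)$ moves if all districts initially have room at least $\lambda/2$.
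\end{lemma}
\begin{proof}
Put $\rho_D=U+1-|D|$. Take the longest prefix of the expansion in which every district $D\ne S$ loses fewer than $\rho_D/k$ vertices, and let $W$ be the set transferred in this prefix. Order the districts other than $S$ as $D_1,\dots,D_{k-1}$ by nondecreasing $\rho_D$, and let $D_k=S$. For $i=1,\dots,k-1$ and $j=i+1,\dots,k$, use one move to transfer to $D_j$ all components of the current $G[D_i\cap W]$ that are adjacent to $D_j$.

The set $D_i\setminus W$ is nonempty and connected, and every component of $G[D_i\cap W]$ is adjacent to it. Hence all districts stay connected. Since $S\cup W$ is connected and $D_1,\dots,D_{i-1}$ no longer meet $W$, every such component is also adjacent to a later district. Thus all of $W$ ends up in $S$. For $j<k$, the district $D_j$ receives only vertices that started in $D_1,\dots,D_{j-1}$, and there are fewer than $\rho_{D_j}$ of those in $W$. So these $O(1)$ moves are valid.

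Now perform the next move of the expansion, if there is one. Some $\rho_D$ has then grown by a factor of at least $1+1/k$, and we repeat. The numbers $\rho_D$, $D\neq S$, never decrease and lie in $[1,U]$, which gives both bounds.
\end{proof}

Consider a partition into $k-1$ connected districts of size at most $U$, together with a district $D$ of size at least two. We say that $D$ holds the \emph{token}. This state stands for any $k$-partition obtained by splitting $D$ into two connected parts; any two of these are at most one move apart. Choosing a split \emph{spends} the token.

\begin{lemma}\label{lem:pass}
Let $D$ hold the token and let $E$ be another district. Suppose that $P\subset D$ and $Q\subset E$ are adjacent, that $P$, $D\setminus P$, $Q$, and $E\setminus Q$ are nonempty and connected, and that $|P|+|Q|\le U$. Then three moves pass the token to $E$ and leave the $k-1$ districts unchanged.
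\end{lemma}
\begin{proof}
Split $D$ into $P$ and $D\setminus P$. Recombine $P$ and $E$ into $P\cup Q$ and $E\setminus Q$. Recombine $P\cup Q$ and $D\setminus P$ into $Q$ and $D$.
\end{proof}

A token can shrink a district substantially even if all its branches are tiny.

\begin{lemma}\label{lem:star}
Let $D$ hold the token, and let all branches at $r\in D$ have size at most $U/2$. Let $Z$ be a union of such branches with $|Z|\ge\mu$. Then there is a set $\mathcal J$ of districts such that we can do either of the following:
\begin{enumerate}
\item[(i)] pass the token to any member of $\mathcal J$ in $O(1)$ moves;
\item[(ii)] spend the token, in $O(1)$ steps, on a new uncrowded district that contains at least $\delta$ vertices of $Z$. Only members of $\mathcal J$ change, they only lose vertices, and $D$ loses only whole branches at $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the branches of $D$ at $r$ and those of every other district at a center. Removing $r$ and these centers cuts $C$ into fewer than $k$ arcs. One of them, $J$, contains at least $\eta=\mu/k$ vertices of $Z$. Let $\mathcal J$ consist of the districts that meet $J$. All branches have size at most $U/2$, so Lemma~\ref{lem:pass} applies across each seam in $J$. This proves (i).

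For (ii), use only the branches that meet $J$. Their union is connected and has size at least $\eta$. A \emph{seed} is a single branch of size at least $\eta$, or a connected union of branches with size in $[\eta,2\eta)$. Choose a maximal family of disjoint seeds; it is nonempty. By maximality, each component of the union of the remaining branches has size less than $\eta$. Assign it to an adjacent seed.

For each seed, pack its components into groups with sizes in $[\eta,2\eta)$ and one further, possibly empty, group of size less than $\eta$. There are at most $n/\eta$ pairs consisting of a seed and one of its groups. So one pair contains at least $\eta^2/n\ge\delta$ vertices of $Z$. Its union is connected and has size at most $U/2+2\eta\le U-\lambda$. Pass the token to the owner of one of its branches, split off that branch, and expand it over the others.
\end{proof}

\subsection{Bringing Room to a District}

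A partition is \emph{tight} if every district $D$ with $|D|>0.6U$ has a spanning tree and a vertex $b$, its \emph{hub}, such that
\begin{itemize}
\item $b^-$ lies in another district $A$, the \emph{partner} of $D$, with $|A|+|D|\le U+\Delta$, and
\item all branches of $D$ at $b$ have size at most $U-|D|+\Delta$.
\end{itemize}
The following lemma is the core of the proof. Its bound does not depend on the number of seams.

\begin{lemma}\label{lem:main}
Designate a nonempty set of districts of size greater than $U/2$, including all crowded districts, as \emph{targets}. In $O(1)$ steps we can reach one of the following situations.
\begin{enumerate}
\item[(a)] The token is held by a target, or by an uncrowded union of a target and another district.
\item[(b)] One more move replaces a target $B$ and a non-target by two districts of smaller level than $B$, of which one is uncrowded and the other is a subset of $B$.
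\item[(c)] A target is the disjoint union of two sets of size less than $U/2-\lambda$. Either set can be made a district by one more move that creates no crowded district.
\item[(d)] The partition is tight.
\end{enumerate}
Until then the targets keep their levels. Apart from token passing, they change only by losing vertices in expansions of districts that end with size at most $U/2$. All non-targets are uncrowded before and after every expansion, and at the end.
\end{lemma}

\begin{proof}
We use a lexicographic potential, in the spirit of Gy\H{o}ri's proof~\cite{Gyori} of the Gy\H{o}ri--Lov\'asz theorem. Call a district \emph{small} if its size is at most $\tau=U/2-2\lambda$. Targets keep their levels, so they are never small.

\smallskip\noindent\textbf{The list.}
Root the tree of each target at a center. Lay out the vertices from left to right in the order of $C$, so that the last one is the root of a target. We maintain a list of districts with rooted spanning trees. Position $0$ holds all targets, and positions $1,\dots,j$ hold one district each; initially $j=0$. For a vertex $v$ of a listed district, $\sub(v)$ denotes the subtree rooted at $v$.

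The \emph{key} of a target is its level. Let $D$ be a listed non-target with root $r$. If its tree contains the edge $r^-r$, the branch at $r$ containing $r^-$ is the \emph{rear branch}. All other branches at $r$ are \emph{side branches}, and $Z(D)$ is their union. A vertex of $Z(D)$ is \emph{special} if its successor is $r$ or the root of a target. The key of $D$ is the triple
\[
\bigl(\lfloor |Z(D)|/\delta\rfloor,\ \text{number of special vertices},\ \text{level of }D\bigr),
\]
ordered lexicographically. Deleting a subtree increases no coordinate of a key. A vertex $v$ of a listed district is \emph{firm} if it is the root, or if deleting $\sub(v)$ would lower the key.

Each listed non-target, with root $r$, has one of two labels and satisfies the corresponding invariant:
\begin{itemize}
\item \emph{anchored}: $r^+$ is a firm vertex of a district at an earlier position;
\item \emph{loose}: $r$ is the rightmost vertex outside the districts at earlier positions.
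\end{itemize}
In both cases $r^+$ lies in an earlier district. Record the label and then the key at each of the positions $1,\dots,k$, with the order anchored $<$ loose $<$ empty. This record has $O(1)$ possible values. Each operation below lowers it lexicographically or ends the process, and takes $O(1)$ steps.

\smallskip\noindent\textbf{Operation 1.}
This applies if a loose district is small or some district is unlisted. In the former case, first remove that district and all later ones from the list. Let $a$ be the rightmost unlisted vertex and $A$ its district. In the former case $A$ is the small district just removed.

If $A$ is not small, append it as a loose district with root $a$. If $A$ is small, repeat the following while $a^+$ is not firm. Transfer $\sub(a^+)$ to $A$, and redefine $a$ as the rightmost vertex of $A$. If $a$ now lies to the right of the root of a loose district, remove the first such district and all later ones from the list. When the loop ends, append $A$ as an anchored district with root $a$.

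By the loose invariant, districts removed in the loop lie to the left of $a$. So $a$ remains the rightmost unlisted vertex, $a^+$ is always listed, and the remaining loose districts keep their invariant. The transfers change no key, and firm vertices stay in place and remain firm. Each district loses fewer than $\delta$ vertices, so the loop is an expansion that ends with $|A|\le\tau+k\delta\le U/2$. The record decreases, because an empty position is filled or a loose position becomes anchored, with no change at earlier positions.

\smallskip\noindent\textbf{Operation 2.}
Now all districts are listed and all small ones are anchored. For a small district $A$, let $b$ be the successor of its root and $D$ the district of $b$. Call $A$ \emph{active} if one of the following is possible.
\begin{itemize}
\item \emph{Swap.} A branch $K$ of $D$ at $b$ has $|K|\ge|A|+\lambda$, and $D$ is a target or $K$ does not contain the root. Replace $A$ and $D$ by $K$ and $A\cup(D\setminus K)$, attaching the tree of $A$ at $b$.
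\item \emph{Take.} $D$ is not a target, $b$ is not its root, and $|A|+|\sub(b)|\le U-\lambda$. Transfer $\sub(b)$ to $A$.
\item \emph{Merge.} $D$ is a target or $b$ is its root, and $|A|+|D|\le U-\lambda$. Attach $A$ to $D$ at $b$, and let the union hold the token.
\end{itemize}
Choose the earliest active district $A$. Suppose $D$ is a target. A merge gives (a). A swap gives (b): the set $A\cup(D\setminus K)$ has size at most $|D|-\lambda$, and $K$ either equals $D\setminus\sub(b)$ with $b$ firm or has at most half the original size of $D$.

Suppose $D$ is not a target. We will reach (a), or lower the key of $D$ or of an earlier non-target while keeping its root and all districts before it unchanged. We then truncate the list after that district. This preserves the invariants and lowers the record.

A take lowers the key of $D$ because $b$ is firm. After a swap, $A\cup(D\setminus K)$ takes the place of $D$. If $b$ lies in the rear branch, then $Z(D)$ is unchanged and the level drops. Otherwise $|Z(D)|$ drops by at least $\lambda$. Note here that if $b$ is the root, then $D$ had no rear branch, and $A$ becomes its rear branch. The same happens in a merge, so a merge leaves $Z(D)$ unchanged.

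\smallskip\noindent\textbf{Using the token after a merge.}
We show that a non-target $D$ holding the token can lower its key or pass the token to an earlier position. Repeating this completes Operation~2. Let $r$ be the root of $D$, and let $D^\circ$ be this district as it was before the merge. Thus $D^\circ=D$ except for the first holder.

Case 1: $D^\circ$ has a branch at $r$ of size at least $\delta$, or a side branch with a special vertex. Spend the token to split off that branch. The resulting key is lower than that of $D^\circ$.

Case 2: Case 1 fails and $|Z(D)|\ge\mu$. All branches of $D$ at $r$ have size at most $U/2$, so Lemma~\ref{lem:star} applies to $Z(D)$. If $\mathcal J$ contains an earlier district, pass the token to it. Otherwise spend the token, which lowers the first coordinate of the key.

Case 3: both fail. Then $|D^\circ|<\mu+\delta+1\le\lambda$. Let $K_0$ be the rear branch of $D$ if there is one, and any branch at $r$ otherwise. Put $P=D\setminus K_0$, so that $|P|\le\lambda$ and $P\setminus\{r\}\subseteq Z(D)$. Let $E$ be the district of $r^+$. The district $D^\circ$ is small and precedes $A$, so it was inactive, and hence $|E|\ge2$. Let $Q$ be $E$ minus one branch at $r^+$.

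If $E$ is not a target, it is uncrowded, and Lemma~\ref{lem:pass} with $P$ and $Q$ passes the token to $E$. If $P$ is adjacent to a non-root vertex of a target, we pass the token there, using the branch at the target's root that contains this vertex.

Otherwise $E$ is a target and we first reduce $P$ to $\{r\}$. Each component of $G[P\setminus\{r\}]$ has a vertex $x$ whose successor lies outside it. Since $x$ is not special, $x^+$ lies in $K_0$ or in a non-target other than $D$. Split $D$ into $P$ and $K_0$, and transfer each component to the district of its $x^+$. This takes one move per recipient, and the recipients have enough room. Now pass the token to $E$ using $\{r\}$ and $Q$, and return the components to $D$.

\smallskip\noindent\textbf{When no operation applies.}
Every small district $A$ is now inactive. With $b$ and $D$ as in Operation~2, we have $|A|+|D|>U-\lambda$, so $D$ is not small. If $D$ is not a target, then even $|A|+|\sub(b)|>U-\lambda$.

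Suppose two small districts $A,A'$ lead to vertices $b,b'$ of the same $D$. These vertices have different predecessors, so $b\ne b'$. If $D$ is not a target, then $\sub(b)$ and $\sub(b')$ both have size greater than $U/2$, so, say, $b'$ is a descendant of $b$. Since $A$ cannot swap, $|\sub(b')|<|A|+\lambda$. This gives $U-\lambda<|A'|+|A|+\lambda\le U-3\lambda$, which is impossible.

So $D$ is a target. Delete a tree edge between $b$ and $b'$, obtaining parts $Y\ni b$ and $Y'\ni b'$. As no swap is possible, $|Y'|<|A|+\lambda$ and $|Y|<|A'|+\lambda$. We may transfer $Y$ to $A$ or $Y'$ to $A'$, which is (c).

Otherwise the pairs $A,D$ are disjoint. Each pair has total size greater than $2\tau$, and each unpaired district has size greater than $\tau$. By~\eqref{eq:avg}, $n-k\tau\le3k\lambda$. Hence unpaired districts have size at most $\tau+3k\lambda\le0.6U$, and pairs satisfy $|A|+|D|\le U+3k\lambda$. A branch at $b$ that contains the root of a non-target has size
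\[
|D|-|\sub(b)|<|A|+|D|-U+\lambda\le\Delta .
\]
Every other branch at $b$ has size less than $|A|+\lambda\le U-|D|+\Delta$. So the partition is tight.
\end{proof}

So far, small districts have grown forward along $C$. In a tight partition the predecessor of every hub is accounted for, and we can make progress in the opposite direction.

Given a tight partition, choose $t\in\{4\Delta M^i:0\le i\le k\}$ such that no district has room in $(t,Mt]$. This is possible since there are only $k$ districts, and it gives $Mt\le U/(25k)$. Let $\mathcal F$ be the set of districts with room at most $t$. Their branches at their hubs, and their partners, have size at most $t+\Delta\le2t$.

\begin{lemma}\label{lem:relief}
In this setting, let $X$ be a possibly empty union of such branches with $|X|\le3t$. There is a sequence of expansions, each followed by the removal of one member from $\mathcal F$, with the following properties. Each expansion transfers whole branches from members to a nonmember, and transfers each component of $G[X]$ entirely or not at all. Nonmembers always have room at least $4t$. The sequence continues until $\mathcal F$ is empty or a district that originally met $X$ is removed.
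\end{lemma}
\begin{proof}
Put $d_i=(8k)^{k+1-i}t$ for $1\le i\le k$. The $i$th expansion will transfer between $d_i$ and $2d_i$ vertices, so at most $4d_1<U/10$ are transferred overall.

Let $L$ be the union of the remaining branches of the current members, so $|L|\ge U/2$. Every component of $G[L]$ has a vertex whose successor lies outside $L$. This successor is not the hub of a member, since the predecessors of these hubs lie outside $L$. So every component is adjacent to a nonmember, and some nonmember $S$ is adjacent to components of total size at least $U/(2k)\ge d_i$.

Expand $S$ branch by branch until it has gained at least $d_i$ vertices. Then let it complete the components of $G[X]$ that it has entered. It gains at most $d_i+5t\le2d_i$ vertices. Some member has lost at least $d_i/k$ vertices, and we remove it from $\mathcal F$. It later gains at most $\sum_{j>i}2d_j\le d_i/(2k)$ vertices, so its room stays at least $d_i/(2k)\ge4t$. The original nonmembers keep room at least $Mt-4d_1\ge4t$.
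\end{proof}

\begin{lemma}\label{lem:uncrowd}
Every partition can be transformed into one without crowded districts in $O(\log n)$ moves, and in $O(1)$ moves if all districts have room at least $\lambda/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:main} with the crowded districts as targets. Outcome (c) is impossible, as targets keep size greater than $U-\lambda-\delta$. In outcome (d), Lemma~\ref{lem:relief} with $X=\emptyset$ finishes the job. In outcome (b), make the move. In outcome (a), if a target holds the token, spend it by Lemma~\ref{lem:star}, with $Z$ the union of all branches at a center. If an uncrowded union holds it, spend it arbitrarily.

In (a) and (b) the sum of the levels of the crowded districts decreases, and we repeat. This sum is $O(1)$, so we use $O(1)$ steps. At the start of every expansion, each crowded district is a subset of an initial district. Lemma~\ref{lem:expand} now gives both bounds.
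\end{proof}

\subsection{Removing a Constant Fraction of the Seams}

\begin{lemma}\label{lem:round}
There are constants $c>0$ and $N_0$ with the following property. If a partition has no crowded district and has $k+N$ seams, $N\ge N_0$, then $O(1)$ moves lead to a partition with at most $k+(1-c)N$ seams in which all districts have room at least $\lambda/2$.
\end{lemma}
\begin{proof}
Natural trees of the districts use $N$ chords in total. Delete all other chords from $G$. Below, ``many'' means $\Omega(N)$. Every expansion will start without crowded districts, so it costs $O(1)$ moves.

In any $k$-partition of this graph, any choice of spanning trees omits at most $N+k$ edges of $C$, and the seams are among them. Transferring whole branches, taken at one fixed vertex per district, turns at most $2k$ tree edges into seams. So it suffices to reach any partition from which such transfers eliminate many seams and leave room $\lambda/2$ everywhere.

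For $\eta\ge\lambda/4$, the branches at any vertex can be grouped into $O(1)$ \emph{$\eta$-bundles}. Each is a single branch of size at least $\eta$, or a union of branches of total size less than $2\eta$. At most two seams are incident to the vertex itself. So among any set of many seams of the district, many are incident to one bundle. We now treat three situations, each without crowded districts.

Case A: a district $S$ of size at most $U/2$ has many seams. Many of them lead to one district $E$, and to one $(\lambda/4)$-bundle $K$ at the center of $E$. Transfer to $S$ the branches of $K$ adjacent to it. Its size becomes at most $U/2+(U-\lambda)/2$, as required.

Case B: a district $D$ of size greater than $U/3$ holds the token and has many seams. Many of them join one $(\lambda/4)$-bundle $K$ at its center to one district $E$. If $K$ is a single branch, split it off and use Case~A. Otherwise $|K|<\lambda/2$. Spend the token on a branch outside $K$, and transfer to $E$ the branches of $K$ adjacent to it.

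Case C: the partition is tight. We are done if there are fewer than $N/2$ seams. So let $D$ and $E$ share many seams, with $|D|\le|E|$. If $|E|\le0.6U$, then $D$ takes branches of $E$ as in Case~A and ends with size at most $0.9U$. Otherwise many of these seams are incident to one $2\Delta$-bundle $K$ at the hub of $E$.

If $K$ is a single branch of size at least $2\Delta$, transfer $E\setminus K$ to the partner of $E$, whose size becomes at most $U-\Delta$. Now $K$ is a district of size at most $0.4U+\Delta\le U/2$, and Case~A applies.

Otherwise $|K|<4\Delta$. Take $t$ and $\mathcal F$ as in Lemma~\ref{lem:relief}. If $D\notin\mathcal F$, its room exceeds $Mt$, and it takes the branches of $K$ adjacent to it. If $D\in\mathcal F$, then also $E\in\mathcal F$. Choose a $2\Delta$-bundle $K'$ at the hub of $D$ that shares many seams with $K$. Since $|K|\le t$ and $|K'|\le2t$, we can run Lemma~\ref{lem:relief} with $X=K\cup K'$ until $D$ or $E$ is removed from $\mathcal F$. Neither has received any vertex. The removed one has room at least $4t$, and it takes all remaining branches of the other's bundle that are adjacent to it. Each seam between $K$ and $K'$ lies in a component of $G[X]$. It disappeared when that component was transferred, or else it disappears in this last move.

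\smallskip
It remains to reach one of these cases. The \emph{weight} of a vertex set is the number of chord ends in it. Start with a district $B$ of weight at least $2N/k$. While $|B|>U/2$, apply Lemma~\ref{lem:main} with the single target $B$. If an expansion takes at least half of the current weight of $B$, stop; the expanded district has size at most $U/2$. In outcome (b), make the move and let $B$ be the heavier new district. In outcome (c), make the heavier of the two sets a district and stop. In outcomes (a) and (d), stop.

The level of $B$ drops in each repetition, so there are $O(1)$ steps in total, each of which at worst halves the weight that we follow. Thus we reach Case~C, or a district $D$ of weight at least $\beta N$, for a constant $\beta>0$. This district has size at most $U/2$, or it has size greater than $U/3$ and holds the token.

Choose natural trees for the current districts. If they use at most $(1-\beta/4)N$ chords, we are done, after spending the token on a tree edge if there is a token. Otherwise the unused chords have fewer than $\beta N/2$ ends, so the tree of $D$ has more than $\beta N/4$ chords. Then $D$ has many seams, and Case~A or~B applies.
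\end{proof}

\begin{theorem}\label{thm:log}
For every $k$ there is a constant $c_k$ such that, for every Hamiltonian graph $G$ on $n$ vertices and every $s\ge n/k-1$, the diameter of $\R_s(G,k)$ is at most $c_k\log n$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:conn} covers bounded $n$. For large $n$ we proceed in rounds. Given a partition with $k+N$ seams, delete all chords except the $N$ chords of its natural trees. No partition of the remaining graph has more than $k+N$ seams. Apply Lemma~\ref{lem:uncrowd}, and then Lemma~\ref{lem:round} if at least $k+N_0$ seams remain.

The first round takes $O(\log n)$ moves. Every later round starts with room at least $\lambda/2$ in all districts, so it takes $O(1)$ moves. After $O(\log n)$ rounds fewer than $k+N_0$ seams remain. Any two such partitions are $O(1)$ moves apart by Theorem~\ref{thm:conn}.
\end{proof}

\section{Disconnected Configuration Spaces}\label{sec:disc}

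In this section we show that Theorem~\ref{thm:conn} fails if the slack is any smaller, or if Hamiltonicity is replaced by vertex connectivity.

\subsection{Smaller Slack}

\begin{theorem}\label{thm:ham}
If $k\ge12$ divides $n$ and $0\le s<n/k-1$, then $\R_s(G,k)$ is disconnected for some Hamiltonian graph $G$ on $n$ vertices. For $k\ge20$, the graph can be chosen planar.
\end{theorem}
\begin{proof}
The allowed sizes range from $L=n/k-\lfloor s\rfloor\ge2$ to $U=n/k+\lfloor s\rfloor$. If $U=2$, take a cycle; its two partitions share no district. Assume $U\ge3$.

\smallskip\noindent\textbf{Construction.}
Take two stars $D,D'$ with centers $c,c'$ and $U-1$ leaves each. Take four paths with $U$ vertices each, called \emph{hosts}. A host $e_1,\dots,e_U$ has integer parameters $1\le q<U$ and $j,j'\ge0$ with
\begin{equation}\label{eq:host}
2j\le q,\qquad j\le U-q,\qquad 2j'\le U-q,\qquad j'\le q .
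\end{equation}
For $q-j\le i<q$, join a new leaf of $D$ to $e_i$ and $e_{i+1}$. For $q<i\le q+j'$, do the same with a leaf of $D'$.

Let $u=\lfloor U/2\rfloor$. Two hosts have $(q,j,j')=(2\lceil u/2\rceil,\lceil u/2\rceil,\lfloor u/2\rfloor)$, and the other two are their mirror images. Then~\eqref{eq:host} holds because $3\lceil u/2\rceil\le U$. This provides $2u$ places for each star. If $U$ is even, decrease one positive $j$ and one positive $j'$ by one, so that every leaf is used exactly once.

Join the hosts end to end in a ring. Add a path $R$ with $n-6U$ vertices, and connect the vertices $e_q$ and $e_{q+1}$ of one host by the route $e_q,c,R,c',e_{q+1}$. Following the ring with detours through all leaves and along this route gives a Hamilton cycle. Since $k\ge12$, we have $(k-6)L\le n-6U\le(k-6)U$. So the stars, the hosts, and $k-6$ subpaths of $R$ form a $(k,s)$-BCP.

\smallskip\noindent\textbf{Correctness.}
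We claim that no move changes a star or a host, however $R$ is divided. Only adjacent districts can be recombined. Two districts of size $U$ joined by a single edge cannot change, since a part containing that edge would leave fewer than $U$ vertices for the other part. This covers two hosts. The stars are not adjacent, and by symmetry it remains to consider moves involving $D$.

Suppose $D$ is recombined with a subpath $S$ of $R$. The part avoiding $c$ is not a single leaf, since $L\ge2$. So it is contained in $S$. It equals $S$ because the other part has at most $U$ vertices.

Suppose $D$ is recombined with a host. Both parts must have size $U$. If the part containing $c$ is not $D$, it contains a path from $c$ to the host. Let $e_x$ be the first host vertex on this path, so $q-j\le x\le q$. The other part avoids $c$ and $e_x$, so it lies on one side of $e_x$. The left side, with its leaves, has at most $q-1+j<U$ vertices. The right side has at most
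\[
(U-x)+(q-x)\le U-q+2j\le U
\]
vertices. Equality requires $x=q-j$ and $q=2j$. But then $x<q$, and the path from $c$ uses the leaf joined to $e_x$ and $e_{x+1}$. So fewer than $U$ vertices are available in every case, which proves the claim.

A partition of the Hamilton cycle into equal arcs does not have $D$ as a district, so it cannot be reached.

For $k\ge20$, replace each host by two copies, one with $j=0$ and one with $j'=0$. Join the eight hosts end to end in a path, starting with the four copies used for $D'$. Join $c$ to its first vertex and $c'$ to its last, and connect $c'$ to $c$ by a path $R$ with $n-10U$ vertices, divided into $k-10$ districts. The only new kind of adjacent pair consists of a star and a host joined by a single edge, so the argument still applies. Draw the Hamilton cycle as a circle, with the edges of $D$ inside and those of $D'$ outside. Draw each host edge that bypasses a leaf on the side opposite to that leaf's star. This drawing is plane.
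\end{proof}

\subsection{Highly Connected Graphs}

The case $\kappa=2$ of the next theorem disproves the conjecture of~\cite{AKKST}.

\begin{theorem}\label{thm:bicon}
Let $\kappa\ge2$, $k\ge4\kappa-1$, $n\ge k^2$, and
\[
\frac nk-1\le s\le\frac{n-k}{2\kappa-1}-\frac nk .
\]
This range contains $s=n/k$. Then $\R_s(G,k)$ is disconnected for some $\kappa$-connected graph $G$ on $n$ vertices, which is planar if $\kappa=2$.
\end{theorem}
\begin{proof}
The range contains $n/k$ because $n(k-4\kappa+2)\ge k^2$. The allowed sizes are $1,\dots,U$, where $U=\lfloor n/k+s\rfloor>2n/k-2$. Thus $U\ge k$ and $(2\kappa-1)U+k\le n\le(k-1)U$. Put $y=\min\{n,2\kappa U\}$, so that $y\ge(2\kappa-1)U+k$.

Take complete bipartite graphs $H_1$ and $H_2$ with $\lfloor y/2\rfloor$ and $\lceil y/2\rceil$ vertices. In each, one side consists of $\kappa$ \emph{inner} vertices, and the other of at least $k$ \emph{outer} vertices. Join the inner vertices of $H_1$ to those of $H_2$ by a perfect matching. Add a path $R$ of $n-y$ vertices, each joined to all inner vertices of $H_2$. Deleting $\kappa-1$ vertices leaves both halves connected and a matching edge intact, so $G$ is $\kappa$-connected. For $\kappa=2$, each half has a plane drawing with both inner vertices on the outer face, so $G$ is planar.

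A district that contains an outer vertex but no inner vertex is a singleton. If at most $2\kappa-1$ districts contained inner vertices, we would get $y<(2\kappa-1)U+k$. So in every $(k,s)$-BCP the inner vertices lie in distinct districts, and no district contains a matching edge. The number of districts inside $H_1$ is therefore invariant under moves.

Divide each $H_i$ into $\kappa$ stars, and $R$ into $\lceil(n-y)/U\rceil$ paths, all of size at most $U$. This gives at most $k-1$ districts. Bring the number up to $k$ by splitting off outer vertices, either all from $H_1$ or all from $H_2$. The invariant differs on the two resulting partitions.
\end{proof}

\section{Lower Bound on the Diameter}\label{sec:lower}

In this section we show that the logarithm in Theorem~\ref{thm:log} is necessary. The lower bound of~\cite{AGSTW} concerns moves that preserve areas exactly. To allow a large slack, we use a result from surface topology.

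Consider a sphere with $p\ge5$ marked points. The vertices of its \emph{curve graph} are the isotopy classes of simple closed curves that avoid the marked points and have at least two of them on each side. Two classes are adjacent if they have disjoint representatives. Let $d$ be the distance in this graph. The marked sphere admits pseudo-Anosov mapping classes~\cite{FM}. Masur and Minsky~\cite[Proposition~4.6]{MM} proved that for such a class $\varphi$ there is $c_0>0$ with
\begin{equation}\label{eq:MM}
d(\omega,\varphi^t(\omega))\ge c_0t\qquad\text{for every vertex $\omega$ and every integer $t\ge0$.}
\end{equation}

\begin{theorem}\label{thm:lower}
Fix $k\ge5$ and $\gamma>0$. For all large $n$ there is a Hamiltonian planar graph $G$ on $n$ vertices such that $\R_s(G,k)$ has diameter $\Omega(\log n)$ whenever $n/k-1\le s\le(1/2-\gamma)n-n/k$. For $\gamma\le1/10$ this includes $s=n/k$.
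\end{theorem}
\begin{proof}
\textbf{Construction.}
Let $p\ge\max\{2k,k/\gamma\}$ be a fixed multiple of $k$. Let $\Gamma$ be a polygonal simple closed curve through $p$ marked points, and let $\varphi$ be a piecewise linear representative of a pseudo-Anosov class. Applying $\varphi$ multiplies the number of linear pieces of a curve by at most a constant. So for some $t=\Theta(\log n)$, the curve $\Gamma'=\varphi^t(\Gamma)$, slightly perturbed with the marked points fixed, meets $\Gamma$ only in the marked points and in $q=O(\sqrt n)$ crossings.

The union $\Gamma\cup\Gamma'$ is a plane multigraph $G_0$ on these $p+q$ points, and both curves are Hamilton cycles of it. Extend the $i$th marked point to a path $P_i$ by subdividing the next edge of $\Gamma$. Do this so that the resulting graph $G$ has $n$ vertices and $|P_i|\le n/p+1$ for all $i$. Then $G$ is planar and Hamiltonian. Parallel edges do not affect the configuration space and may be deleted at the end.

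Cut $\Gamma$ into $k$ paths of $G_0$ with $p/k$ marked points each, and assign each $P_i$ to the part containing its marked point. Call this partition $\Pi$. Define $\Pi'$ in the same way from the corresponding cuts of $\Gamma'$. All districts have size at most $n/k+p+q$, so both are $(k,s)$-BCPs for large $n$.

\smallskip\noindent\textbf{Correctness.}
Call a district \emph{rich} if it meets at least two of the paths $P_i$. Other districts have size at most $n/p+1+q$. Every $(k,s)$-BCP has at least three rich districts, since otherwise
\[
n\le(1-2\gamma)n+k(n/p+1+q)<n .
\]
Contracting the $P_i$ maps a rich district to a connected subgraph of $G_0$. This subgraph contains a path between two distinct marked points with no marked point in its interior. Call every such path a \emph{link} of the district. Links of different districts have disjoint interiors. For a link $\alpha$, the boundary $\partial\alpha$ of a thin neighborhood of $\alpha$ is a vertex of the curve graph.

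If $\alpha$ and $\beta$ have disjoint interiors, the complement of $\alpha\cup\beta$ has at most two components. As $p\ge10$, one of them contains two marked points. A curve around an arc joining these points in that component can be chosen disjoint from $\partial\alpha$ and $\partial\beta$. Hence $d(\partial\alpha,\partial\beta)\le2$. Two links of the same district can both be compared with a link of another district. So any two links of one partition give curves at distance at most $4$.

A move leaves at least one rich district unchanged, so consecutive partitions share a link. Finally, $\Pi$ has a link $\alpha$ along $\Gamma$ such that $\varphi^t(\alpha)$ is, up to the perturbation, a link of $\Pi'$. If $r$ moves transform $\Pi$ into $\Pi'$, then~\eqref{eq:MM} gives
\[
c_0t\le d(\partial\alpha,\varphi^t(\partial\alpha))\le4(r+1),
\]
and so $r=\Omega(\log n)$.
\end{proof}

\section{Conclusion and Open Problems}

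For $k\ge12$ dividing $n$, recombination connects the $(k,s)$-BCPs of every Hamiltonian graph exactly when the slack permits singleton districts. For fixed $k\ge5$ and $s=n/k$, the worst-case diameter is $\Theta(\log n)$. Biconnected graphs can require districts of size about $n/3$, however large the fixed number $k$ is.

Three questions remain. First, we have not determined the dependence of the diameter on $k$; is it bounded by $k^{O(1)}\log n$? Second, for $3\le k\le11$ a slack smaller than $n/k-1$ may suffice in Hamiltonian graphs. Third, our counterexamples leave the conjecture of~\cite{AKKST} open for $3\le k\le6$. Those cases would follow if $\R_s(G,k)$ were connected for every biconnected $G$ whenever $s\ge n/k$ and $n/k+s\ge n/3$.

\begin{thebibliography}{9}

\bibitem{AGSTW}
H.~A. Akitaya, A.~Gonczi, D.~L. Souvaine, C.~D. T\'oth, and T.~Weighill.
Reconfiguration of polygonal subdivisions via recombination.
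In \textit{Proc. European Symposium on Algorithms (ESA)}, article~6, 2023. arXiv:2307.00704.

\bibitem{AKKST}
H.~A. Akitaya, M.~Korman, O.~Korten, D.~L. Souvaine, and C.~D. T\'oth.
Reconfiguration of connected graph partitions via recombination.
\textit{Theoretical Computer Science}, 923:13--26, 2022. arXiv:2011.07378.

\bibitem{Cannon}
S.~Cannon.
Irreducibility of recombination Markov chains in the triangular lattice.
arXiv:2305.17239, 2023.

\bibitem{DDS}
D.~DeFord, M.~Duchin, and J.~Solomon.
Recombination: A family of Markov chains for redistricting.
arXiv:1911.05725, 2019.

\bibitem{EJV}
M.~Emre, D.~C. Jerison, and E.~Veomett.
Connectivity of districting metagraphs.
arXiv:2606.10152, 2026.

\bibitem{FM}
B.~Farb and D.~Margalit.
\textit{A Primer on Mapping Class Groups}.
Princeton University Press, 2012.

\bibitem{Gyori}
E.~Gy\H{o}ri.
On division of graphs to connected subgraphs.
In \textit{Combinatorics (Keszthely, 1976)}, pages 485--494. North-Holland, 1978.

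\bibitem{MM}
H.~A. Masur and Y.~N. Minsky.
Geometry of the complex of curves I: Hyperbolicity.
\textit{Inventiones Mathematicae}, 138:103--149, 1999.

\bibitem{TF}
J.~Tucker-Foltz.
Locked polyomino tilings.
arXiv:2307.15996, 2023.

\end{thebibliography}
\end{document}
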